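# Gaussian Process Limits of Deep ReLU Networks: Sharp Rates and Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network with random weights converges to a Gaussian process as its layers widen. At finitely many inputs the speed of convergence is well understood, but the optimal speed for the whole random function has remained open for the ReLU activation, even with one hidden layer. We show that for inputs on a cube or sphere of dimension $d\ge4$, the Wasserstein distance over $L_2$ between a ReLU network of width $n$ and its limit has exact order $n^{-3/(2d)}$. This holds at every fixed depth, and the weights need not be Gaussian. The exponent remains exact for $d=3$ and, on the cube, for the supremum norm. The upper bounds come from new couplings of random feature sums with Gaussian processes of the same covariance. The lower bound comes from a test built on a band-limited kernel.

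**Keywords:** Gaussian processes, functional central limit theorem, leverage scores, random features, Wasserstein distance

## 1. Introduction

A fully connected network with $L\ge1$ hidden layers of widths $n_1,\dots,n_L$ is defined by

$$
z^{(1)}_i(x)=w_i\cdot x,\qquad z^{(l+1)}_j(x)=b^{(l)}_j+\frac{\kappa}{\sqrt{n_l}}\sum_{i=1}^{n_l}\xi^{(l)}_{ji}\,\sigma\{z^{(l)}_i(x)\},\quad l=1,\dots,L. \tag{1}
$$

Here $x\in\mathbb R^{d+1}$, $\sigma(t)=\max(t,0)$ and $\kappa>0$. The output is $F=z_1^{(L+1)}$. Let the parameters be random, with weights $\xi$ of variance one and biases of variance $\beta^2$. Put $G^{(1)}(x)=w_1\cdot x$, and let $G^{(l+1)}$ be the centered Gaussian process with covariance

$$
\beta^2+\kappa^2E\big[\sigma\{G^{(l)}(x)\}\,\sigma\{G^{(l)}(x')\}\big]. \tag{2}
$$

As $n=\min_l n_l\to\infty$, $F$ converges in law to $G=G^{(L+1)}$ (Neal, 1996; Matthews et al., 2018; Hanin, 2023). This limit underlies the use of Gaussian processes in place of neural network priors. Our goal is to find how far apart the two priors are as laws on a function space, a problem raised by Eldan, Mikulincer and Schramm (2021).

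### 1.1 Review on Gaussian Approximation of Wide Networks

For finitely many inputs and Gaussian weights, Basteri and Trevisan (2024) obtained the Wasserstein rate $n^{-1/2}$. Trevisan (2023) improved it to $n^{-1}$ under nondegeneracy. The constants depend on the set of inputs.

The functional bounds are much weaker. For one hidden ReLU layer on the sphere, Eldan et al. (2021) and Cammarota et al. (2024) proved rates that are logarithmic in $n$. Klukowski (2022) proved a power law, which is $n^{-3/(4d+2)}$ in our notation.

For deep Gaussian networks, Favaro et al. (2025) proved the rate $n^{-1/2}$ for smooth test functionals. They also proved the Wasserstein rate $n^{-1/8}$, under an eigenvalue summability condition that ReLU kernels meet only in low dimension. Balasubramanian et al. (2024) treated the supremum norm and non-Gaussian weights, with bounds that need each hidden layer to be much wider than the next. We know of no matching functional lower bound for ReLU networks at any depth.

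Our main contribution is the exact order $n^{-3/(2d)}$. It more than doubles the exponent above for one hidden layer, holds for deep networks of equal widths, and cannot be improved.

### 1.2 Random Features and Kernel Tests

Our question is a quantitative analogue of a result of Zhou, Pati, Wang, Yang and Carroll (2023). For regression with errors in variables, they replace a Gaussian process by a finite sum of the random Fourier features of Rahimi and Recht (2008). The sum has exactly the covariance of the process for any number of features, and they show that it converges weakly. We view each layer of (1), fed with its limiting input, as a surrogate of this kind. Exact preservation of the covariance leaves only the fluctuation of an empirical covariance to control.

Zhou et al. also construct tests from band-limited kernel statistics of a latent variable model. The statistics we use to detect the latent hyperplanes of the first layer are likewise band-limited.

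Two ideas are borrowed: the induction over layers from Basteri and Trevisan (2024), and martingale embedding from Eldan, Mikulincer and Zhai (2020).

## 2. Approximation Properties

### 2.1 Notation and Preliminaries

The input set $\mathcal X$ is either the *cube* $[-1,1]^d\times\{1\}$ or the *sphere* $S^d$, with the uniform measure. On the cube, the last coordinate of $w_i$ is a bias. Define

$$
W_p(F,G)=\inf\big(E\|F-G\|_{L_2(\mathcal X)}^p\big)^{1/p},
$$

where the infimum is over couplings. Define $W_p^\infty$ in the same way with the supremum norm on $\mathcal X$.

Write $\|Y\|_{(q)}=(E|Y|^q)^{1/q}$. Constants in $\lesssim$ and $\asymp$ may depend on $d,L,\kappa,\beta$, the weight distributions and fixed exponents. They never depend on the widths.

### 2.2 Assumptions

**Assumption 1.** The $w_i$ are i.i.d., rotation invariant and almost surely nonzero, with finite moments of all orders.

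**Assumption 2.** The $\xi^{(l)}_{ji}$ are i.i.d. and symmetric, with variance one and finite moments of all orders. The biases are i.i.d. $N(0,\beta^2)$ with $\beta\ge0$, and $\beta=0$ on the sphere. All parameters are independent.

These assumptions cover Gaussian networks. They also allow first-layer weights uniform on a sphere, and later weights that are uniform or random signs.

### 2.3 Main Theorems on the Rate of Convergence

**Theorem 1.** *Suppose Assumptions 1 and 2 hold.*

(i) *If $d\ge4$, then $W_2(F,G)\lesssim n^{-3/(2d)}$. If $d\le3$, then $W_2(F,G)\lesssim n^{-1/2+\varepsilon}$ for every $\varepsilon>0$.*

(ii) *For every $d\ge1$ and all sufficiently large $n$, $W_1(F,G)\gtrsim n_1^{-3/(2d)}$.*

*In particular, if $d\ge4$ and $n_1\asymp n$, then*
$$W_1(F,G)\asymp W_2(F,G)\asymp n^{-3/(2d)}.$$

**Theorem 2.** *Suppose Assumptions 1 and 2 hold and $\mathcal X$ is the cube. Let $\rho=\min\{1/2,3/(2d)\}$. For every $\varepsilon>0$ and all sufficiently large $n$,*
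$$n_1^{-3/(2d)}\lesssim W_1^\infty(F,G)\le W_2^\infty(F,G)\lesssim n^{-\rho+\varepsilon}.$$

For equal widths and $d\ge4$, accuracy $\delta$ in $W_2$ therefore requires width of order $\delta^{-2d/3}$. The functional limit suffers from a curse of dimensionality that the finite-dimensional rates do not show.

The ceiling $1/2$ on the exponent cannot be raised under our assumptions. On the sphere take $L=1$, $|w_i|=1$ and $\xi=\pm1$. Then $\int F$ lies on a lattice with spacing of order $n^{-1/2}$, whereas $\int G$ is a nondegenerate Gaussian. Hence $W_1\gtrsim n^{-1/2}$.

The proofs are in Appendices B and C.

## 3. A Coupling for Random Feature Sums

Theorem 1(i) rests on the following general result, proved in Appendix D.

**Theorem 3.** *Let $X,X_1,\dots,X_N$ be i.i.d. in a separable Hilbert space, and let $K=E(X\otimes X)$. Let $0<\gamma<1$ and $q>4/(1-\gamma)$. Suppose there are subspaces $V_m$ with $\dim V_m\le m$ and*
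$$
\|\operatorname{dist}(X,V_m)\|_{(q)}^2\le D(1+m)^{-\gamma},\qquad m=0,1,\dots. \tag{3}
$$
*Then, using auxiliary randomness independent of $(X_i)$, one can construct $\xi_1,\dots,\xi_N$ and $Z$ with the following properties. The $\xi_i$ depend only on the auxiliary randomness and are i.i.d. as in Assumption 2. Given $(X_i)$, the law of $Z$ is $N(0,K)$. Finally,*
$$
E\Big\|N^{-1/2}\sum_{i=1}^N\xi_iX_i-Z\Big\|^2\le CDN^{-\gamma},
$$
*where $C$ depends only on $\gamma$, $q$ and the law of $\xi$.*

Analyses of random features often assume a bound on ridge leverage scores (see Bach, 2017b). Here the required bound is deduced from (3), with no lower bound on the spectrum of $K$. The conditional form of the statement is what allows iteration over layers.

## 4. Discussion

For proportional widths, we have found the order of $W_1$ and $W_2$ when $d\ge4$, and the exponent when $d=3$. We have not found the exponent for Gaussian weights when $d\le2$, or the subpolynomial factors for $d=3$ and for the supremum norm. The bounds also need not match when a later layer is much narrower than the first.

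## Appendix A. Technical Results

### A.1 Notations and Backgrounds

**Reduction to cubes.** On the sphere the network is positively homogeneous. The map $f\mapsto|x|f(x/|x|)$ is an isomorphism from $L_2(S^d)$ onto $L_2(\partial[-1,1]^{d+1})$, and it respects (1) and (2). We may thus replace the sphere by these $2(d+1)$ faces. By rotation invariance, the model on each face is the cube model with $\beta=0$.

We identify $\mathbb R^d\times\{1\}$ with $\mathbb R^d$, on all of which the cube model is defined. For a coordinate vector $e$, put $\Delta_h^2f(x)=f(x+he)-2f(x)+f(x-he)$.

We use the following standard facts.

**(F1) Sums.** Let $q\ge2$, let $(Y_i)$ be independent of $(\xi_i)$, and put $S=N^{-1/2}\sum_{i\le N}\xi_iY_i$. The Marcinkiewicz–Zygmund inequality gives $\|S\|_{(q)}\lesssim\max_i\|Y_i\|_{(q)}$. For i.i.d. $Y_i$, Rosenthal's inequality gives
$$\|S\|_{(q)}\lesssim\|Y_1\|_{(2)}+N^{1/q-1/2}\|Y_1\|_{(q)}.$$
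By the Paley–Zygmund inequality, there is $\pi_*>0$ such that $P(|\sum_i\xi_iy_i|\ge|y|/2)\ge\pi_*$ for every vector $y$.

**(F2) Gaussian transport.** Write $\mathsf d(A,K)=W_2\{N(0,A),N(0,K)\}$. If $\Phi$ is an $m\times N$ matrix with $m\le N$, then
$$\mathsf d(\Phi\Phi^T,K)=\min_{UU^T=I_m}\|\Phi-K^{1/2}U\|_{HS}$$
(see Bhatia, Jain and Lim, 2019). A minimizer can be chosen measurably.

**(F3) Embedding.** By Skorokhod's theorem, we may write $\xi_i=B_i(\tau_i)$. Here $(B_i,\tau_i)$ are i.i.d. pairs of a Brownian motion and a stopping time, $E\tau_i=1$, and $\tau_i$ has all moments. Put $p_t=P(\tau_1\ge t)$. For $y_1,\dots,y_N\in\mathbb R^m$, let $\Phi_t$ have columns $N^{-1/2}1\{\tau_i\ge t\}y_i$. Then

$$
N^{-1/2}\sum_i\xi_iy_i=\int_0^\infty\Phi_t\,dB_t,\qquad \int_0^\infty\sqrt{p_t}\,U_t\,dB_t\sim N(0,I_m) \tag{4}
$$

for every predictable $U_t$ with $U_tU_t^T=I_m$. The second claim holds because the quadratic variation is deterministic and $\int p_t\,dt=1$.

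**(F4) Sample covariances.** We use the moment form of the inequality of Rudelson (1999). Let $y_1,\dots,y_N\in\mathbb R^m$ be i.i.d., with $Ey_iy_i^T=I$ and $m\le N$. For $q\ge2$, the variable $\epsilon=\|N^{-1}\sum y_iy_i^T-I\|_{op}$ satisfies
$$\|\epsilon\|_{(q)}\le C_q(\delta+\delta^2),\qquad \delta^2=N^{-1}\log(2N)\,\big\|\max_i|y_i|^2\big\|_{(q)}.$$

**(F5) Wavelets.** Fix a tensor Daubechies basis with smoothness greater than $s=(d+3)/2$ (Daubechies, 1992). Level $0$ consists of the scaling functions, and level $k\ge1$ of the wavelets of scale $2^{1-k}$. Retain the elements whose supports meet $[-1,1]^d$. There are $\asymp2^{kd}$ at level $k$, and all are supported in one fixed cube.

Let $f_{[k]}$ be the projection of $f$ on the retained elements of level $k$, and put $f_{[\le k]}=\sum_{j\le k}f_{[j]}$. For continuous $f$, the sum $\sum_k f_{[k]}$ converges uniformly to $f$ on $[-1,1]^d$. Also $\|f_{[k]}\|_{H^s}\lesssim2^{ks}\|f_{[k]}\|_2$.

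The wavelet filter is divisible by $(1-z)^2$. Hence each element of level $k\ge1$ equals $\Delta^2_{2^{-k}}\eta$ in some coordinate direction. These functions $\eta$ are $O(2^{kd/2})$, and their supports have diameter $O(2^{-k})$ and bounded overlap.

### A.2 Auxiliary Results

The lemmas are proved in Appendix E. In Lemmas 1–3, $Q$ is any fixed bounded cube, $1\le l\le L+1$, and $X=\sigma(G^{(l)})$.

**Lemma 1.** *The $C^{1/2}(Q)$ norms of $z_1^{(l)}$ and $G^{(l)}$ have moments of every order, bounded uniformly in the widths. Also $EG^{(l)}(x)^2\asymp1$ on $Q$.*

**Lemma 2.** *For $0<h\le1$, $x\in Q$ and $2\le q<\infty$,*
$$
E|\Delta_h^2G^{(l)}(x)|^2+E|\Delta_h^2X(x)|^2\lesssim h^3,\qquad \Big\|\int_Q|\Delta_h^2X|^2\Big\|_{(q)}\lesssim h^3. \tag{5}
$$
*Consequently,*
$$
\big\|\,\|X_{[k]}\|_2\big\|_{(q)}\lesssim2^{-3k/2},\qquad \|X_{[k]}(x)\|_{(2)}\lesssim2^{-3k/2},\qquad \|X_{[k]}(x)\|_{(q)}\lesssim1. \tag{6}
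$$

**Lemma 3.** *For $u\in L_2$ supported in $Q$, $E\langle X,u\rangle^2\gtrsim\|u\|^2_{H^{-s}}$.*

For $l=1$, this is the dual form of a known Sobolev embedding (see Bach, 2017a; Liu, Mao and Xu, 2025).

**Lemma 4.** *In Theorem 3, suppose that the space is finite dimensional, $K$ is invertible and $D=1$. Let $\eta_i$ be i.i.d. Bernoulli$(p)$, independent of $(X_i)$, and put $A=N^{-1}\sum\eta_iX_i\otimes X_i$. Then*
$$E\,\mathsf d^2(A,pK)\le C_{\gamma,q}\,p^{1-\gamma}N^{-\gamma}.$$

## Appendix B. Proof of Theorem 1

### B.1 The Upper Bound

Take $\gamma=3/d$ if $d\ge4$, and any $\gamma\in(0,1)$ otherwise. By (6), the span of the wavelets of level at most $k$ approximates $\sigma(G^{(l)})$ with error $O(2^{-3k/2})$ in every moment. Its dimension is $O(2^{kd})$, so (3) holds for every $q$. For the sphere, take the direct sum of these spaces over the faces.

We construct the network together with i.i.d. copies $G_i^{(l)}$ of $G^{(l)}$, $i\le n_l$. Put $e_l^2=\max_iE\|z_i^{(l)}-G_i^{(l)}\|_2^2$. Start with $G_i^{(1)}=z_i^{(1)}$, so that $e_1=0$.

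Given layer $l$, apply Theorem 3 to $X_i=\sigma(G_i^{(l)})$ once for each row $j$, with fresh randomness each time. The resulting weights $\xi_{ji}^{(l)}$ are i.i.d. and independent of the earlier layers. Given the earlier layers, the processes $Z_j$ are independent with one fixed law. Thus $G_j^{(l+1)}=b_j^{(l)}+\kappa Z_j$ are i.i.d. with covariance (2).

Since the weights are centered and independent,
$$E\Big\|n_l^{-1/2}\sum_i\xi^{(l)}_{ji}\{\sigma(z_i^{(l)})-X_i\}\Big\|_2^2\le e_l^2.$$
It follows that $e_{l+1}\le\kappa e_l+Cn_l^{-\gamma/2}$, which proves (i).

The same induction applies to the values at a single input, where (3) is trivial. So $z_1^{(l)}(0)$ converges in law to $G^{(l)}(0)$ as $n\to\infty$.

### B.2 The Lower Bound

We work on one cube and write $x=(x_1,y)$ with $y\in\mathbb R^{d-1}$. Put $N=n_1$, $Q_r=[-r,r]^d$ and $h=(\varepsilon/N)^{1/d}$. We will choose $r\le1/2$ first, then $\varepsilon$, and then take $n$ large. In particular, $h\le r/(4d)$. Constants may depend on $r$ unless stated otherwise, but not on $\varepsilon$.

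*Step 1: kernel statistics.* Let $\delta=1/(2d+2)$ and $\Lambda(u)=\int_\delta^{2\delta}\cos(\omega u)\,d\omega$. For $f\in L_2$, put $g_f=1_{Q_r}\Delta_h^2f$, with the difference taken in $x_1$. For $\alpha=(v,t)\in h\mathbb Z^{d-1}\times h\mathbb Z$, define

$$
c_\alpha(f)=h^{-1/2}\int g_f(x)\,\Lambda\Big(\frac{x_1-v\cdot y-t}{h}\Big)dx.
$$

These are a variant of ridgelet coefficients (Candès, 1999). Let $\hat g_f$ be the Fourier transform in $x_1$. For $\alpha=h(m,k)$,
$$c_\alpha(f)=\operatorname{Re}\;h^{-1/2}\int_\delta^{2\delta}e^{i\omega k}\int\hat g_f(\omega/h,y)\,e^{i\omega m\cdot y}\,dy\,d\omega.$$
Apply Parseval's identity in $k$, and then in $m$, using $2r\le2\pi/\omega$. Plancherel's theorem then gives

$$
\sum_\alpha c_\alpha(f)^2\le(2\pi)^2(2\pi/\delta)^{d-1}\|g_f\|_2^2\lesssim\|f\|_2^2. \tag{7}
$$

There are $\asymp h^{-d}$ lattice points with $\|\alpha\|_\infty\le r/(4d)$. By (5) and (7), $\sum_\alpha Ec_\alpha(G)^2\lesssim h^3$. Hence a deterministic set $\mathcal A$ containing at least half of these points satisfies $Ec_\alpha(G)^2\lesssim h^{3+d}$ for all $\alpha\in\mathcal A$. Our test statistic is

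$$
T(f)=N^{-1/2}\max_{I\subset\mathcal A,\ |I|\le N}\ \sum_{\alpha\in I}|c_\alpha(f)|.
$$

It is a seminorm, and (7) gives $T(f)\lesssim\|f\|_2$. Therefore

$$
W_1(F,G)\gtrsim ET(F)-ET(G). \tag{8}
$$

Each $c_\alpha(G)$ is a centered Gaussian, so Hölder's inequality yields

$$
ET(G)\le\Big\{N\sum_{\alpha\in\mathcal A}Ec_\alpha(G)^4\Big\}^{1/4}\lesssim\varepsilon^{1/4}h^{3/2}. \tag{9}
$$

*Step 2: one neuron.* Write $z_i^{(1)}(x)=a_i(x_1-v_i\cdot y-t_i)$ and $\zeta_i=(v_i,t_i)$. By rotation invariance, $\zeta_i$ has a multivariate Cauchy density and is independent of $|w_i|$. Also $|a_i|=|w_i|(1+|\zeta_i|^2)^{-1/2}$.

Fix $a_*>0$ with $P(|w_1|\ge a_*)\ge1/2$. Let $E_i$ be the event that $|w_i|\ge a_*$ and $\zeta_i$ lies in the cell $\alpha_i+[0,h)^d$ of some $\alpha_i\in\mathcal A$. Then $P(E_i)\ge c_0$ for some $c_0=c_0(r)>0$.

We have
$$\Delta_h^2\sigma(z_i^{(1)})(x)=|a_i|\,(h-|x_1-v_i\cdot y-t_i|)_+.$$
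On $E_i$, for each $y\in[-r,r]^{d-1}$, this function of $x_1$ is supported in $[-r,r]$ and has integral $|a_i|h^2$. On its support, the argument of $\Lambda$ in $c_{\alpha_i}$ is at most $d+1$ in absolute value. There $\Lambda\ge\delta/2$, so

$$
c_{\alpha_i}\{\sigma(z_i^{(1)})\}\gtrsim h^{3/2}\quad\text{on }E_i. \tag{10}
$$

*Step 3: later neurons rarely change sign nearby.* Define $\pi_2=\pi_*$ and $\pi_{l+1}=\pi_*\pi_l/8$. These numbers do not depend on $r$. For $2\le l\le L$, let $O_l$ be the event that $z_1^{(l)}$ has a zero in $Q_{2r}$.

On $O_l$, either $|z_1^{(l)}(0)|\le r^{1/4}$, or the oscillation of $z_1^{(l)}$ over $Q_{2r}$ exceeds $r^{1/4}$. Lemma 1 and the last statement of B.1 give $\limsup_{n\to\infty}P(O_l)\le Cr^{1/4}$, with $C$ independent of $r$. Fix $r$ so that this bound is at most $\pi_{L+1}/8$.

The first-layer neurons, together with their outgoing weights, are exchangeable. Thus
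$$P(O_l\cap E_1)=E\Big(1_{O_l}N^{-1}\sum_i1_{E_i}\Big)\le P(O_l)P(E_1)+\{P(E_1)/N\}^{1/2}.$$
For large $n$, it follows that $P(O_l\mid E_1)\le\pi_{L+1}/2$.

*Step 4: propagation through the layers.* We claim that for $2\le l\le L+1$ there are $\theta_l\asymp h^{3/2}N^{-1/2}$ such that

$$
P\{|c_{\alpha_1}(z_1^{(l)})|\ge\theta_l\mid E_1\}\ge\pi_l. \tag{11}
$$

The functionals $c_\alpha$ are linear and vanish on constants. So the case $l=2$ follows from (10) and (F1), conditionally on the first layer.

Assume (11) for some $l\le L$. Negating the incoming weights and bias of $z_1^{(l)}$ negates this function, and preserves its joint law with the first layer. By Step 3, the event
$$|c_{\alpha_1}(z_1^{(l)})|\ge\theta_l\quad\text{and}\quad z_1^{(l)}>0\text{ on }Q_{2r}$$
has probability at least $\pi_l/4$ given $E_1$. On this event, $c_{\alpha_1}\{\sigma(z_1^{(l)})\}=c_{\alpha_1}(z_1^{(l)})$.

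The proportion of $j\le n_l$ with $|c_{\alpha_1}\{\sigma(z_j^{(l)})\}|\ge\theta_l$ therefore has conditional mean at least $\pi_l/4$. It is thus at least $\pi_l/8$ with conditional probability at least $\pi_l/8$. Applying (F1) to the next weights proves (11) for $l+1$, with $\theta_{l+1}=\kappa\theta_l(\pi_l/8)^{1/2}/2$.

*Step 5: conclusion.* Given $E_1$, the probability that another $\zeta_i$ lies in the cell of $\zeta_1$ is at most $CNh^d=C\varepsilon$. In the definition of $T(F)$, let $I$ consist of those $\alpha_i$ for which $E_i$ holds and $\zeta_i$ is alone in its cell. Exchangeability and (11) give
$$ET(F)\ge N^{1/2}c_0(\pi_{L+1}-C\varepsilon)\,\theta_{L+1}.$$
For a small fixed $\varepsilon$, this exceeds the bound (9) by a constant multiple of $h^{3/2}$. By (8), $W_1(F,G)\gtrsim N^{-3/(2d)}$. ∎

## Appendix C. Proof of Theorem 2

The lower bound follows from Theorem 1(ii). For the upper bound, fix a large $q$ and let $X=\sigma(G^{(l)})$. We construct $(\xi_i)$ and $Z$ with the distributional properties in Theorem 3 and with

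$$
\sup_{x\in[-1,1]^d}\Big\|N^{-1/2}\sum_i\xi_iX_i(x)-Z(x)\Big\|_{(q)}\lesssim N^{-\rho+2/q}. \tag{12}
$$

We may assume that $N$ is large.

*Step 1: whitening.* Let $J$ be the largest level such that there are at most $N$ retained wavelets of level at most $J$. Then $2^{Jd}\asymp N$.

By Lemma 3, the corresponding coefficients of $X$ are linearly independent in $L_2(P)$. Orthonormalize them in order of level to obtain a vector $Y$ with $EYY^T=I$. Let $Y_{\le k}$ be its part of level at most $k$. With $u$ ranging over the span of the wavelets of those levels, Lemma 3 gives
$$|Y_{\le k}|=\sup_u\frac{|\langle X_{[\le k]},u\rangle|}{\|\langle X,u\rangle\|_{(2)}}\lesssim\|X_{[\le k]}\|_{H^s}.$$
By (F5) and (6), $\big\||Y_{\le k}|^2\big\|_{(q)}\lesssim2^{kd}$.

Write $X_{[\le J]}(x)=v_x^TY$. Since $X_{[\le k-1]}(x)$ is a linear function of $Y_{\le k-1}$, the level-$k$ block of $v_x$ satisfies

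$$
|v_{x,k}|\le\sum_{j=k}^J\|X_{[j]}(x)\|_{(2)}\lesssim2^{-3k/2}. \tag{13}
$$

*Step 2: a triangular coupling.* Form $\Phi_t$ as in (F3) from the $N$ copies of $Y$. For $p_t>0$, put $\Psi=\Phi_t/\sqrt{p_t}$, $A=\Psi\Psi^T$ and $\epsilon_k=\|A_{\le k,\le k}-I\|_{op}$. We construct $U$ with orthonormal rows whose row blocks satisfy

$$
\|\Psi_k-U_k\|_{op}\le5\min(\epsilon_k,\sqrt{\epsilon_k}). \tag{14}
$$

The $\epsilon_k$ are nondecreasing. On the initial levels where $\epsilon_k\le1/2$, take the block Cholesky factorization $RR^T$ of $A$ with symmetric positive diagonal blocks. On those levels set $U=R^{-1}\Psi$. We have
$$R_{k,<k}=A_{k,<k}R_{<k,<k}^{-T},\qquad R_{kk}^2=A_{kk}-R_{k,<k}R_{k,<k}^T.$$
Hence $\|R_{k,<k}\|_{op}\le\sqrt2\,\epsilon_k$ and $\|R_{kk}-I\|_{op}\le2\epsilon_k$. Since $\Psi-U=(R-I)U$ on these levels, (14) follows.

Complete $U$ measurably to a matrix with orthonormal rows. On the remaining levels, (14) follows from $\|\Psi_k-U_k\|_{op}\le1+\sqrt{1+\epsilon_k}$.

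*Step 3: the coupling error.* By (F4) and Step 1,
$$\|\min(\epsilon_k,\sqrt{\epsilon_k})\|_{(q)}\lesssim N^{1/q}\{2^{kd}/(Np_t)\}^{1/2}.$$
Put $\Gamma_t=|(\Phi_t-\sqrt{p_t}U_t)^Tv_x|$. Then (13) and (14) give
$$\|\Gamma_t\|_{(q)}\lesssim N^{1/q-1/2}\sum_{k\le J}2^{k(d-3)/2}\lesssim(J+1)N^{-\rho+1/q}.$$
The triangle inequality and (6) also give $\|\Gamma_t\|_{(q)}\lesssim(J+1)p_t^{1/q}$.

Use the first bound for $t\le N^{1/q}$ and the second for larger $t$. Since $p_t$ decays faster than every power of $t$, the Burkholder–Davis–Gundy and Minkowski inequalities yield
$$\Big\|v_x^T\int(\Phi_t-\sqrt{p_t}U_t)\,dB_t\Big\|_{(q)}^2\lesssim\int\|\Gamma_t\|_{(q)}^2\,dt\lesssim N^{-2\rho+4/q}.$$

Now draw a continuous centered Gaussian process $Z$ with covariance $EX(x)X(x')$, conditionally on its whitened coefficients up to level $J$ being $\int\sqrt{p_t}U_t\,dB_t$. By (4), $Z$ has the required law given $(X_i)$.

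By (6) and Rosenthal's inequality, the levels above $J$, in the sum and in $Z$, contribute $O\{2^{-3J/2}+(J+1)N^{1/q-1/2}\}$. This proves (12).

*Step 4: induction.* Repeat B.1 with (12) in place of Theorem 3, and with $e_l=\sup_{i,x}\|z_i^{(l)}(x)-G_i^{(l)}(x)\|_{(q)}$. The first inequality in (F1) gives $e_{l+1}\lesssim e_l+n_l^{-\rho+2/q}$. Thus $E\|F-G\|_{L_q}^2\lesssim n^{-2\rho+4/q}$.

On the cube, $\|f\|_\infty\lesssim\|f\|_{L_q}^{\theta}\|f\|_{C^{1/2}}^{1-\theta}$ with $\theta=q/(q+2d)$. Apply this with Hölder's inequality and Lemma 1, and take $q$ large. ∎

## Appendix D. Proof of Theorem 3

By scaling, let $D=1$. Let $\Pi$ be the projection on $V_N$. The components orthogonal to $V_N$, both of the sum and of any $Z\sim N(0,K)$, have mean square at most $N^{-\gamma}$.

It therefore suffices to construct $\Pi Z$, and then draw $Z$ from its conditional law given $\Pi Z$. Condition (3) is preserved under projection. So we may assume that the dimension is at most $N$ and, after restricting to the range of $K$, that $K$ is invertible.

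Apply (F3) conditionally on $(X_i)$, with $y_i=X_i$. Choose $U_t$ to attain the minimum in (F2) for the pair $(\Phi_t,p_tK)$. Set $Z=K^{1/2}\int\sqrt{p_t}U_t\,dB_t$. By (4), its conditional law is $N(0,K)$. Itô's isometry and Lemma 4 give

$$
E\Big\|N^{-1/2}\sum_i\xi_iX_i-Z\Big\|^2=\int_0^\infty E\,\mathsf d^2(\Phi_t\Phi_t^T,p_tK)\,dt\lesssim N^{-\gamma}\int_0^\infty p_t^{1-\gamma}\,dt.
$$

The last integral is finite because $\tau_1$ has all moments. ∎

## Appendix E. Proof of Auxiliary Results

### E.1 Proof of Lemma 1

Since $\sigma$ is Lipschitz, (F1) and induction give $\|z_1^{(l)}(x)\|_{(q)}\lesssim1$ and $\|z_1^{(l)}(x)-z_1^{(l)}(x')\|_{(q)}\lesssim|x-x'|$ on $Q$. The same bounds hold for $G^{(l)}$ by (2) and Gaussianity. Kolmogorov's continuity theorem gives the first claim.

By symmetry, $EG^{(l+1)}(x)^2=\beta^2+\kappa^2EG^{(l)}(x)^2/2$. Since $EG^{(1)}(x)^2\asymp1+|x|^2$, the second claim follows. ∎

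### E.2 Proof of Lemma 2

Let $g$ be the restriction of $G^{(l)}$ to a coordinate line. For real $a,a'$,
$$|\sigma(a')-\sigma(a)-1\{a>0\}(a'-a)|\le|a'-a|\,1\{aa'\le0\}.$$
Therefore

$$
|\Delta_h^2\sigma(g)(t)|\le|\Delta_h^2g(t)|+\sum_\pm|g(t\pm h)-g(t)|\,1\{g(t)g(t\pm h)\le0\}. \tag{15}
$$

*The pointwise bound.* Put $V=g(t\pm h)-g(t)$. The event in (15) implies $|g(t)|\le|V|$. We claim that

$$
E\big[|V|^j\,1\{|g(t)|\le|V|\}\big]\lesssim h^{j+1},\qquad j=0,2. \tag{16}
$$

For $l=1$, we have $|V|\le|w_1|h$. The event places the direction of $w_1$, which is independent of $|w_1|$, in a band of measure $O(h)$. This gives (16).

For $l\ge2$, Gaussian regression gives $V=ag(t)+V'$. Here $V'$ is independent of $g(t)$, and $|a|+\|V'\|_{(2)}\lesssim h$. For small $h$, the event implies $|g(t)|\le|V|\le2|V'|$. The density of $g(t)$ is bounded by Lemma 1, so (16) follows. For $h$ bounded below, (16) is trivial.

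Now $\Delta_h^2G^{(1)}=0$, and $E|\Delta_h^2G^{(l+1)}|^2=\kappa^2E|\Delta_h^2\sigma(G^{(l)})|^2$. Induction with (15) and (16) proves the first part of (5).

*The integrated bound.* The integral over $Q$ is a constant times an average of sums $h\sum_t|\Delta_h^2\sigma(g)(t)|^2$, each taken over a grid of mesh $h$ on a segment. By Minkowski's inequality, it suffices to bound these sums uniformly.

The first term of (15) contributes $O(h^3)$ in every moment, because it is Gaussian or zero. Put $u(t)=\{g(t+h)-g(t)\}/h$. Let $t_1<\dots<t_\nu$ be the points with $g(t)g(t+h)\le0$ in the grid, extended by one step. It remains to show that $\|\sum_au(t_a)^2\|_{(q)}\lesssim1$.

For $l=1$, $g$ is affine and the sum is at most $2|w_1|^2$.

Let $l\ge2$. As an $L_2(P)$-valued function, $g$ is Lipschitz and has second differences $O(h^{3/2})$. By the classical equivalence of Hölder and Zygmund classes at noninteger orders, it is of class $C^{1,1/2}$. Hence $\|u(t)-u(t')\|_{(2)}\lesssim|t-t'|^{1/2}$ and $\|u(t)\|_{(2)}\lesssim1$, uniformly in $h$. Put $\eta=1/(4q)$. By Gaussianity and Kolmogorov's theorem, $M=\|u\|_{C^{1/2-\eta}}$ has bounded moments of every order.

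Almost surely $g$ has no zero on the grid, so the signs of the $u(t_a)$ alternate. Thus $|u(t_a)|\le|u(t_a)-u(t_{a+1})|$ for $a<\nu$. By concavity,
$$\sum_au(t_a)^2\le M^2\Big\{1+\sum_{a<\nu}(t_{a+1}-t_a)^{1-2\eta}\Big\}\lesssim M^2(1+\nu^{2\eta}).$$
By (16) with $j=0$, $E\nu\lesssim1$. Since $4\eta q=1$, the Cauchy–Schwarz inequality bounds the $q$th moment of the right side. This proves (5).

*The wavelet bounds.* For $k\ge1$, (F5) writes each wavelet coefficient of $X$ as the integral of $\Delta^2_{2^{-k}}X$ against a localized function. Bounded overlap and (5) give the first two bounds in (6). The third bound, and the case $k=0$, follow from Lemma 1. ∎

### E.3 Proof of Lemma 3

We have $G^{(l)}=\sigma(G^{(l)})-\sigma(-G^{(l)})$, and $G^{(l)}$ is symmetric. So for $l\ge2$,
$$4E\langle\sigma(G^{(l)}),u\rangle^2\ge E\langle G^{(l)},u\rangle^2\ge\kappa^2E\langle\sigma(G^{(l-1)}),u\rangle^2.$$
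It suffices to treat $l=1$.

For $\theta\in S^{d-1}$, put $R(\theta,b)=\int\sigma(\theta\cdot x-b)u(x)\,dx$. Choose $\chi\in C_c^\infty(\mathbb R)$ equal to one at every $\theta\cdot x$ with $x\in Q$. By Assumption 1 and homogeneity,
$$E\langle X,u\rangle^2\gtrsim\int_{S^{d-1}}\int_{\operatorname{supp}\chi}R(\theta,b)^2\,db\,d\theta.$$

Apply the identity $\varphi(t)=\int\sigma(t-b)\varphi''(b)\,db$ to $\varphi(b)=\chi(b)e^{-i\omega b}$. This gives
$$\hat u(\omega\theta)=\int R(\theta,b)\,(\chi''-2i\omega\chi'-\omega^2\chi)(b)\,e^{-i\omega b}\,db.$$
By Plancherel's theorem,
$$\int|\hat u(\omega\theta)|^2(1+\omega^2)^{-2}\,d\omega\lesssim\int_{\operatorname{supp}\chi}R(\theta,b)^2\,db.$$
Integrate over $\theta$, and use $|\omega|^{d-1}(1+\omega^2)^{-s}\le(1+\omega^2)^{-2}$. ∎

### E.4 Proof of Lemma 4

*Step 1: leverage scores.* Put $\ell_\lambda=\langle X,(K+\lambda)^{-1}X\rangle$ for $\lambda>0$. We show that

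$$
E\ell_\lambda^2\lesssim\lambda^{-2/(1+\gamma)}. \tag{17}
$$

Let $S$ be an event of probability $a$, and put $K_S=E(1_SX\otimes X)\preceq K$. Its eigenvalues beyond the $m$ largest sum to at most $E\{1_S\operatorname{dist}(X,V_m)^2\}$. By (3) and Hölder's inequality,
$$E(1_S\ell_\lambda)\le\operatorname{tr}\{K_S(K_S+\lambda)^{-1}\}\le m+\lambda^{-1}a^{1-2/q}(1+m)^{-\gamma}.$$
Take $m$ to be the integer part of $(a^{1-2/q}/\lambda)^{1/(1+\gamma)}$. Then
$$E(1_S\ell_\lambda)\le2(a^{1-2/q}/\lambda)^{1/(1+\gamma)}.$$
For $S=\{\ell_\lambda>t\lambda^{-1/(1+\gamma)}\}$, this yields $a\le(2/t)^{(1+\gamma)/(\gamma+2/q)}$. The exponent exceeds $2$ because $q>4/(1-\gamma)$. This proves (17).

*Step 2: a matrix inequality.* Let $A'\succeq0$, and let $K'\succ0$ have eigenvalues $\mu_a$. In the eigenbasis of $K'$,

$$
\mathsf d^2(A',K')\le\sum_{a,b}\frac{2(A'-K')_{ab}^2}{\mu_a+\mu_b}. \tag{18}
$$

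This comparison is known in quantum information (see Braunstein and Caves, 1994). We include a proof.

Choose a symmetric $T\succeq0$ with $TK'T=A'$. Coupling through $T$ gives $\mathsf d^2(A',K')\le c^2$, where $c^2=\operatorname{tr}\{(T-I)^2K'\}$. Put $M=(T-I)(T+I)^{-1}$. Then
$$\operatorname{tr}\{M(A'-K')\}=c^2,\qquad \sum_{a,b}M_{ab}^2\,\frac{\mu_a+\mu_b}2=\operatorname{tr}(M^2K')\le c^2.$$
The Cauchy–Schwarz inequality gives (18).

*Step 3: truncation.* The case $p=0$ is trivial. Otherwise, let $\lambda_a$ be the eigenvalues of $K$, and let $\Pi$ project on the eigenvectors with $\lambda_a>\lambda_*$, for some $\lambda_*>0$. Both $E\,\mathsf d^2(A,\Pi A\Pi)$ and $\mathsf d^2(pK,p\Pi K\Pi)$ are at most
$$p\sum_{\lambda_a\le\lambda_*}\lambda_a\le2p\lambda_*E\ell_{\lambda_*}\lesssim p\lambda_*^{\gamma/(1+\gamma)}.$$

Let $x_a$ be the coordinates of $X$ in the eigenbasis. The covariance is preserved exactly, that is, $EA=pK$. Hence $E(A-pK)_{ab}^2\le pN^{-1}Ex_a^2x_b^2$. For $\lambda_a,\lambda_b>\lambda_*$,
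$$\frac1{\lambda_a+\lambda_b}\le\frac1{\max(\lambda_a,\lambda_b)+\lambda_*}\le\int_{\lambda_*}^\infty\frac{d\lambda}{(\lambda_a+\lambda)(\lambda_b+\lambda)}.$$
Apply (18) on the range of $\Pi$, and then (17), to get
$$E\,\mathsf d^2(\Pi A\Pi,p\Pi K\Pi)\le\frac2N\int_{\lambda_*}^\infty E\ell_\lambda^2\,d\lambda\lesssim N^{-1}\lambda_*^{(\gamma-1)/(1+\gamma)}.$$
The triangle inequality and the choice $\lambda_*=(Np)^{-(1+\gamma)}$ complete the proof. ∎

## References

- Bach, F. (2017a). Breaking the curse of dimensionality with convex neural networks. *JMLR*.
- Bach, F. (2017b). On the equivalence between kernel quadrature rules and random feature expansions. *JMLR*.
- Balasubramanian, K., Goldstein, L., Ross, N. and Salim, A. (2024). Gaussian random field approximation via Stein's method with applications to wide random neural networks. *Appl. Comput. Harmon. Anal.*
- Basteri, A. and Trevisan, D. (2024). Quantitative Gaussian approximation of randomly initialized deep neural networks. *Machine Learning*.
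- Bhatia, R., Jain, T. and Lim, Y. (2019). On the Bures–Wasserstein distance between positive definite matrices. *Expo. Math.*
- Braunstein, S. and Caves, C. (1994). Statistical distance and the geometry of quantum states. *Phys. Rev. Lett.*
- Cammarota, V., Marinucci, D., Salvi, M. and Vigogna, S. (2024). A quantitative functional central limit theorem for shallow neural networks. *Mod. Stoch. Theory Appl.*
- Candès, E. (1999). Harmonic analysis of neural networks. *Appl. Comput. Harmon. Anal.*
- Daubechies, I. (1992). *Ten Lectures on Wavelets*. SIAM.
- Eldan, R., Mikulincer, D. and Schramm, T. (2021). Non-asymptotic approximations of neural networks by Gaussian processes. *COLT*.
- Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. *Ann. Probab.*
- Favaro, S., Hanin, B., Marinucci, D., Nourdin, I. and Peccati, G. (2025). Quantitative CLTs in deep neural networks. *Probab. Theory Related Fields*.
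- Hanin, B. (2023). Random neural networks in the infinite width limit as Gaussian processes. *Ann. Appl. Probab.*
- Klukowski, A. (2022). Rate of convergence of polynomial networks to Gaussian processes. *Proc. Mach. Learn. Res.*
- Liu, X., Mao, T. and Xu, J. (2025). Integral representations of Sobolev spaces via ReLU$^k$ activation function and optimal error estimates for linearized networks. arXiv:2505.00351.
- Matthews, A., Hron, J., Rowland, M., Turner, R. and Ghahramani, Z. (2018). Gaussian process behaviour in wide deep neural networks. *ICLR*.
- Neal, R. (1996). *Bayesian Learning for Neural Networks*. Springer.
- Rahimi, A. and Recht, B. (2008). Random features for large-scale kernel machines. *NIPS 20*.
- Rudelson, M. (1999). Random vectors in the isotropic position. *J. Funct. Anal.*
- Trevisan, D. (2023). Wide deep neural networks with Gaussian weights are very close to Gaussian processes. Preprint.
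- Zhou, S., Pati, D., Wang, T., Yang, Y. and Carroll, R. J. (2023). Gaussian processes with errors in variables: theory and computation. *JMLR*. arXiv:1910.06235.
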